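\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Ra{{\rm Ra}}
\def\dR{{\rm dR}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\begin{center}
{\LARGE\bf Modular-type functions for the mirror quintic\\[2mm]
and Euclidean division}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Movasati attached to the mirror quintic seven functions which have $q$-expansions and
solve an analogue of the Ramanujan differential equation. We give a short proof of this
theorem which uses neither geometry nor a computer. The coefficients in the definition
of the seven functions come from dividing $x^4$ successively by $x-1$, $x-2$, $x-3$, $x-4$.
These divisions amount to one recursion between differential operators. Six of the
seven equations follow from it by the Leibniz rule, and the seventh needs in addition a
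telescoping sum.
\end{abstract}

\section{Introduction}
The $q$-expansions found by Candelas, de la Ossa, Green and Parkes \cite{can91} in their
study of the quintic threefold resemble modular forms in many ways. In \cite{ho21,ho22}
Movasati made the resemblance precise. He constructed seven functions which are for the
mirror quintic what the Eisenstein series $E_2,E_4,E_6$ are for elliptic curves.
The purpose of this text is to prove his main result, \cite[Theorem 1]{ho22}, directly
from the definitions.

The starting point is the hypergeometric operator
\begin{equation}\label{pf}
\theta^4-z(\theta+\tfrac15)(\theta+\tfrac25)(\theta+\tfrac35)(\theta+\tfrac45),
\qquad \theta=z\frac{\partial}{\partial z}.
\end{equation}
It sends the series
$$
F(\epsilon,z)=\sum_{n=0}^\infty
\frac{(\frac15+\epsilon)_n(\frac25+\epsilon)_n(\frac35+\epsilon)_n(\frac45+\epsilon)_n}
{(1+\epsilon)_n^4}z^{n+\epsilon},\qquad (a)_n=a(a+1)\cdots(a+n-1),
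$$
to $\epsilon^4z^\epsilon$, and so it annihilates
\begin{equation}\label{frob}
\psi_0:=F(0,z),\qquad
\psi_1:=\frac{\partial}{\partial\epsilon}\big(5^{-5\epsilon}F\big)\Big|_{\epsilon=0}
=\psi_0\log\frac{z}{5^5}+\phi .
\end{equation}
Here $\psi_0$ and $\phi$ lie in the ring $\Q\{z\}$ of convergent power series with rational
coefficients, $\psi_0(0)=1$ and $\phi(0)=0$. In the notation of \cite{ho22}, put
$$
x_{11}:=\frac{(2\pi i)^2}{5^4}\psi_1,\quad x_{21}:=\frac{(2\pi i)^3}{5^4}\psi_0,\quad
x_{ij}:=\theta^{j-1}x_{i1},\quad \tau_0:=\frac{x_{11}}{x_{21}},\quad q:=e^{2\pi i\tau_0}.
$$

\begin{theo}[Movasati]\label{main}
Define
\begin{align*}
t_0&=x_{21},\\
t_1&=5^4x_{21}\big((6z-1)x_{21}+5(11z-1)x_{22}+25(6z-1)x_{23}+125(z-1)x_{24}\big),\\
t_2&=5^4x_{21}^2\big((2z-7)x_{21}+15(z-1)x_{22}+25(z-1)x_{23}\big),\\
t_3&=5^4x_{21}^3\big((z-6)x_{21}+5(z-1)x_{22}\big),\\
t_4&=zx_{21}^5,\\
t_5&=5^5(z-1)x_{21}^2(x_{12}x_{21}-x_{11}x_{22}),\\
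t_6&=5^5(z-1)x_{21}\big(3(x_{12}x_{21}-x_{11}x_{22})+5(x_{13}x_{21}-x_{11}x_{23})\big),
\end{align*}
and $(d_0,\ldots,d_6)=(3,6,9,12,15,11,8)$. Then
\begin{equation}\label{qexp}
t_j=\Big(\frac{2\pi i}{5}\Big)^{d_j}h_j(q),\qquad j=0,\ldots,6,
\end{equation}
where $h_j$ is holomorphic near $0\in\C$ and has rational Taylor coefficients.
Writing a dot for $\partial/\partial\tau_0$, we have
\begin{equation}\label{ra}
\Ra:\ \left\{\begin{aligned}
t_5\dot t_0&=6\cdot5^4t_0^5+t_0t_3-5^4t_4,\\
t_5\dot t_1&=-5^8t_0^6+5^5t_0^4t_1+5^8t_0t_4+t_1t_3,\\
t_5\dot t_2&=-3\cdot5^9t_0^7-5^4t_0^5t_1+2\cdot5^5t_0^4t_2+3\cdot5^9t_0^2t_4+5^4t_1t_4+2t_2t_3,\\
t_5\dot t_3&=-5^{10}t_0^8-5^4t_0^5t_2+3\cdot5^5t_0^4t_3+5^{10}t_0^3t_4+5^4t_2t_4+3t_3^2,\\
t_5\dot t_4&=5^6t_0^4t_4+5t_3t_4,\\
t_5\dot t_5&=-5^4t_0^5t_6+3\cdot5^5t_0^4t_5+2t_3t_5+5^4t_4t_6,\\
t_5\dot t_6&=3\cdot5^5t_0^4t_6-5^5t_0^3t_5-2t_2t_5+3t_3t_6.
\end{aligned}\right.
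\end{equation}
\end{theo}

With the abbreviations
$$
A:=t_3+5^5t_0^4,\qquad \Delta:=5^4(t_4-t_0^5),\qquad \delta f:=t_5\dot f,
$$
the system (\ref{ra}) is, after collecting terms,
\begin{align}
\delta t_0&=At_0-\Delta,\qquad \delta t_4=5At_4,\label{r04}\\
\delta t_1&=At_1+5^4t_0\Delta,\label{r1}\\
\delta t_2&=2At_2+(t_1+15\cdot5^4t_0^2)\Delta,\label{r2}\\
\delta t_3&=3At_3+(t_2+25\cdot5^4t_0^3)\Delta,\label{r3}\\
\delta t_5&=3At_5+t_6\Delta-t_3t_5,\label{r5}\\
\delta t_6&=3At_6-(2t_2+5^5t_0^3)t_5.\label{r6}
\end{align}
We will prove it in this form.

The proof in \cite{ho22} first obtains $\Ra$ as a vector field on a seven dimensional
moduli space, by a computer calculation of the Gauss-Manin connection. It then finds a
solution, using the polynomial relations between periods, Griffiths transversality and the
action of a Borel subgroup of ${\rm Sp}(4,\C)$. Such vector fields have since been
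constructed for other Calabi-Yau families and equations
\cite{amsy,nik,book,moni}, by means of the Gauss-Manin connection or special geometry.
It is also known that $z$, $\psi_0$, three derivatives of $\psi_0$ and two Wronskians
generate a differential field, see for instance \cite{mosh}. The essential point there is a
relation of the kind which Yamaguchi and Yau derived from special geometry
\cite[\S3.2]{yy}. Once such a relation is available, (\ref{ra}) can be checked by
substitution, one equation at a time. Our proof replaces both the derivation of the
relation and the substitutions by consequences of a single identity,
Proposition \ref{rec}, which also explains the coefficients in Theorem \ref{main}.
It relies on no result of the works just mentioned.

Several ingredients are borrowed. Proposition \ref{lag} is an instance of Lagrange's
identity for the bilinear concomitant \cite[Chapter V]{ince}. For the role of self-duality
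in Calabi-Yau equations see \cite{az,bog}, and for a recent use of the concomitant
as a pairing of periods see \cite[\S3.3]{gap}. Proposition \ref{rel} is a holomorphic
counterpart of the Yamaguchi-Yau relation. The auxiliary function $t_7$ occurs in
\cite{ho22}, as does a shorter form of $\Ra$, suggested by Zagier, which is close to
(\ref{r04})--(\ref{r6}). The remainders $1,15,25,10$ of our divisions are the Stirling
numbers noticed in the Picard-Fuchs equation in \cite{moni}.

The text has the following plan. In \S\ref{ops} we prove two identities for differential
operators, and in \S\ref{periods} we apply them to $x_{11},x_{21}$ and obtain
Theorem \ref{main}. The supplementary \S\ref{moduli} is not needed for this. There we take
the standard facts on the mirror quintic family as given, and check by hand the
geometric characterization of $\Ra$ in \cite[Theorem 3]{ho22}. The functional equations of
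\cite[Theorem 2]{ho22} are a separate statement which we do not discuss.

\section{Differential operators}\label{ops}
From now on $D:=5\theta$. As operators, $Dz=z(D+5)$.

\subsection{Euclidean division}
Starting with $p_0=x^4$, define polynomials $p_k$ and numbers $s_k$ by
$p_{k-1}=(x-k)p_k+s_k$:
\begin{align*}
x^4&=(x-1)(x^3+x^2+x+1)+1,\\
x^3+x^2+x+1&=(x-2)(x^2+3x+7)+15,\\
x^2+3x+7&=(x-3)(x+6)+25,\\
x+6&=(x-4)\cdot1+10.
\end{align*}
Let
$$
B_k:=z(D+1)(D+2)\cdots(D+4-k)-p_k(D),\qquad k=0,\ldots,4.
$$
Then $B_0$ is $-5^4$ times the operator (\ref{pf}), and
\begin{equation}\label{B}
\begin{aligned}
B_1&=(6z-1)+(11z-1)D+(6z-1)D^2+(z-1)D^3,\\
B_2&=(2z-7)+3(z-1)D+(z-1)D^2,\\
B_3&=(z-6)+(z-1)D,\\
B_4&=z-1.
\end{aligned}
\end{equation}

\begin{prop}\label{rec}
For $k=1,2,3,4$ we have $(D-k)B_k=B_{k-1}+s_k$.
\end{prop}
\begin{proof}
We have $(D-k)z=z(D+5-k)$ and $(D-k)p_k(D)=p_{k-1}(D)-s_k$.
\end{proof}

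\subsection{A bilinear form}
Let $E_1:=1$ and $E_{k+1}:=-(D+k)E_k$, so that $B_0=zE_5-D^4$. Substituting the four
divisions into one another and putting $x=-D$, we get $D^4=\sum_{k=1}^4s_kE_k+E_5$. Hence
\begin{equation}\label{newton}
B_0=(z-1)E_5-\sum_{k=1}^4s_kE_k.
\end{equation}

\begin{prop}\label{lag}
If $B_0f=B_0g=0$, then $[f,g]:=\sum_{k=1}^4B_kf\cdot E_kg$ is constant.
\end{prop}
\begin{proof}
The derivative of the $k$-th term is
$$
(D-k)B_kf\cdot E_kg+B_kf\cdot(D+k)E_kg
=B_{k-1}f\cdot E_kg-B_kf\cdot E_{k+1}g+s_kf\cdot E_kg.
$$
The sum over $k$ telescopes. By $B_4=z-1$ and (\ref{newton}) it equals
$g\,B_0f-f\,B_0g=0$.
\end{proof}

\section{Periods}\label{periods}
In this section we prove Theorem \ref{main}. We write $u=x_{21}$, $v=x_{11}$ and
$\tau=\tau_0=v/u$. We work near $z=0$ with any branch of $\log z$. The equations
(\ref{ra}) then persist under analytic continuation.

\subsection{The seven functions}
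Put
$$
C_k:=B_kv-\tau B_ku,\qquad w:=uDv-vDu=u^2D\tau .
$$
Since $Dw=uD^2v-vD^2u$, the formulas (\ref{B}) give
\begin{equation}\label{C}
C_4=0,\qquad uC_3=(z-1)w,\qquad uC_2=(z-1)(3w+Dw).
\end{equation}
Now $D^ju=5^jx_{2,j+1}$ and $D^jv=5^jx_{1,j+1}$. Comparing (\ref{B}) and (\ref{C}) with
the definitions in Theorem \ref{main}, we read off
\begin{equation}\label{t}
t_0=u,\quad t_4=zu^5,\qquad t_k=5^4u^kB_ku,\quad t_{8-k}=5^4u^kC_k\qquad(k=1,2,3).
\end{equation}
For $k=1$ the last formula is the definition of an eighth function $t_7$.
By (\ref{B}) we also have $B_3+5=-(z-1)E_2$ and $B_2+5=(z-1)E_3$. Therefore
\begin{equation}\label{A}
\Delta=5^4(z-1)u^5,\qquad A=-\frac{\Delta}{u^2}E_2u,\qquad
t_2+5^5t_0^3=\frac{\Delta}{u^3}E_3u,\qquad t_5=\frac{\Delta}{u}D\tau .
\end{equation}

\subsection{The $q$-expansion}
Let $\kappa=2\pi i/5$. From (\ref{frob}) we get
$$
u=\tfrac15\kappa^3\psi_0,\qquad D\tau=\kappa^{-1}\big(1+\theta(\phi/\psi_0)\big),\qquad
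q=5^{-5}z\,e^{\phi/\psi_0}.
$$
Thus $u$ and $D\tau$, and with them $t_5$, are holomorphic and non-zero at $z=0$. Moreover
$u\in\kappa^3\Q\{z\}$ and $w\in\kappa^5\Q\{z\}$, so that (\ref{C}) and (\ref{t}) give
$t_j\in\kappa^{d_j}\Q\{z\}$ for $j=0,\ldots,6$. Finally $q\in\Q\{z\}$ has a simple zero at
$z=0$, hence $\Q\{z\}=\Q\{q\}$. This proves (\ref{qexp}).

\subsection{A polynomial relation}
\begin{prop}\label{rel}
We have
\begin{equation}\label{t7}
t_7\Delta=At_6-(t_2+5^5t_0^3)t_5.
\end{equation}
\end{prop}
\begin{proof}
By (\ref{t}) and (\ref{A}), the left side minus the right side is $5^4\Delta J$, where
$$
J:=\sum_{k=1}^3C_k\cdot E_ku=[v,u]-\tau[u,u].
$$
The second equality uses $C_4=0$. By the Leibniz rule, $C_k=B_k(\tau u)-\tau B_ku$ is a
$\C[z]$-linear combination of products $D^a\tau\cdot D^bu$ with $a\geq1$. These are
holomorphic at $z=0$, and all of them except $D\tau\cdot u$ vanish there. The coefficient of
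$D\tau\cdot u$ is the coefficient of $D$ in $B_k$. At $z=0$ it equals $-1,-3,-1$ for
$k=1,2,3$, while $E_ku/u$ takes the values $1,-1,2$. So $J$ is holomorphic at $z=0$ and
$$
J(0)=(-1+3-2)\,w(0)=0.
$$
By Proposition \ref{lag}, $[v,u]$ and $[u,u]$ are constants. As $z\to0$, $J$ is bounded and
$\tau$ is not, so $[u,u]=0$. Hence $J$ is constant, and $J=0$.
\end{proof}

\subsection{The differential equation}
By (\ref{A}) we have $\delta=(t_5/D\tau)D=\Delta u^{-1}D$ and
$A=\Delta u^{-2}(Du+u)$, that is, $\delta u=Au-\Delta$. Consequently, for any function $f$,
\begin{equation}\label{leib}
\delta(u^kf)=kA\,u^kf+\Delta\,u^{k-1}(D-k)f.
\end{equation}
Every function in (\ref{t}) has the form $u^kf$, with $(D-k)f$ known.

The choices $(k,f)=(1,1)$ and $(k,f)=(5,z)$ give (\ref{r04}).

For $f=5^4B_ku$, Proposition \ref{rec} gives
$$
\delta t_k=kAt_k+\big(5^4u^{k-1}B_{k-1}u+5^4s_kt_0^k\big)\Delta,\qquad k=1,2,3.
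$$
The first term in the parentheses is $0,t_1,t_2$ respectively, and $s_k=1,15,25$. These are
the equations (\ref{r1}), (\ref{r2}) and (\ref{r3}).

Finally take $f=5^4C_k$. Proposition \ref{rec} and $v=\tau u$ give
$(D-k)C_k=C_{k-1}-D\tau\cdot B_ku$. Since $\Delta D\tau=ut_5$, we obtain
\begin{equation}\label{last}
\delta t_{8-k}=kAt_{8-k}+t_{9-k}\Delta-t_kt_5,\qquad k=2,3.
\end{equation}
For $k=3$ this is (\ref{r5}). For $k=2$ it becomes (\ref{r6}) after inserting (\ref{t7}).
The proof of Theorem \ref{main} is complete.\qed

\section{Moduli space}\label{moduli}
Let $T$ be the moduli of mirror quintics $W$ with a basis
$\alpha_k\in F^{4-k}\setminus F^{5-k}$, $k=1,\ldots,4$, of $H^3_\dR(W)$ such that
$\langle\alpha_1,\alpha_4\rangle=\langle\alpha_2,\alpha_3\rangle=1$ and
$\langle\alpha_i,\alpha_j\rangle=0$ for the other $i<j$. Here $F^\bullet$ is the Hodge
filtration and $\langle\cdot,\cdot\rangle$ is the intersection form. Theorem 3 of \cite{ho22}
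identifies $T$ with $\{t\in\C^7\mid t_4t_5\Delta\neq0\}$ in such a way that $\Ra$ is the only
vector field along which the Gauss-Manin connection $\nabla$ acts by
\begin{equation}\label{gm}
\alpha_1\mapsto\alpha_2,\qquad\alpha_2\mapsto Y\alpha_3,\qquad
\alpha_3\mapsto-\alpha_4,\qquad\alpha_4\mapsto0
\end{equation}
for some function $Y$, and then $Y=\Delta^2/t_5^3$. We follow the scheme of
\cite{ho22,moni}, and only point out that no computer is needed. In this section the
$t_j$ are coordinates.

We take the following standard facts as given, see \cite{can91} and \cite[\S\S2--4]{moni}.
The pairs $(W,\omega_1)$, with $\omega_1$ a non-zero holomorphic 3-form, are parameterized by
the points $(t_0,t_4)$ with $t_4\Delta\neq0$. For $t_0\neq0$, the variety $W$ and the form
$\eta=t_0\omega_1$ depend only on $z=t_4/t_0^5$, and $B_0\eta=0$ in cohomology. The
classes $\omega_k:=\nabla_{\partial/\partial t_0}^{k-1}\omega_1$, $k\leq 4$, lie in
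$F^{4-k}\setminus F^{5-k}$. The intersection form is flat and non-degenerate, and
$\langle F^3,F^1\rangle=0$.

\subsection{Intersection form}
On functions of $z$ we have $t_0\,\partial/\partial t_0=-D$. Hence, using (\ref{newton}),
\begin{equation}\label{om}
\omega_k=t_0^{-k}E_k\eta,\qquad \Delta\,\omega_5=5^4\sum_{k=1}^4s_kt_0^k\omega_k.
\end{equation}
Let $\Omega_{ij}=\langle\omega_i,\omega_j\rangle$ and let a prime denote
$\partial/\partial t_0$, so that $\Omega_{ij}'=\Omega_{i+1,j}+\Omega_{i,j+1}$.
From $\Omega_{12}=\Omega_{13}=0$ we get in turn
$$
\Omega_{23}=-\Omega_{14},\qquad\Omega_{24}=-\Omega_{14}',\qquad
2\Omega_{14}'=\Omega_{15}=-2\frac{\Delta'}{\Delta}\Omega_{14},\qquad
\Omega_{34}=\Omega_{24}'-\Omega_{25}.
$$
Thus $\Delta\Omega_{14}$, which depends only on $z$, is a non-zero constant. Multiplying
$\omega_1$ by a fixed number, we may assume that this constant is $1$. Then
$$
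\Omega_{14}=-\Omega_{23}=\Delta^{-1},\qquad\Omega_{24}=-5^5t_0^4\Delta^{-2},\qquad
\Omega_{34}=5^5t_0^3\Delta^{-2}.
$$
A basis adapted to the Hodge filtration can be written uniquely as
\begin{gather*}
\alpha_1=\omega_1,\qquad\alpha_2=t_9\omega_1+t_8\omega_2,\qquad
\alpha_3=t_7\omega_1+t_6\omega_2+t_5\omega_3,\\
\alpha_4=t_1\omega_1+t_2\omega_2+t_3\omega_3+t_{10}\omega_4,\qquad t_5t_8t_{10}\neq0.
\end{gather*}
The conditions on $\langle\alpha_i,\alpha_j\rangle$ for $(i,j)=(1,4),(2,3),(2,4),(3,4)$ give in
turn $t_{10}=\Delta$, $t_8=-\Delta/t_5$, $t_9=-A/t_5$ and (\ref{t7}). The other two hold
automatically. This is the required description of $T$.

\subsection{Gauss-Manin connection}
Let $R$ be a vector field on $T$ and put $\delta=t_5R$. By (\ref{om}),
$$
\nabla_\delta\,\omega_k=-ka\,\omega_k-b\,\omega_{k+1},\qquad
a:=\frac{\delta t_4}{5t_4},\quad b:=at_0-\delta t_0,
$$
and by continuity this holds also where $t_0=0$. So $\nabla_R\alpha_1=\alpha_2$ means $a=A$ and
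$b=\Delta$, which is (\ref{r04}). Assume this. The coefficients of
$\omega_1,\omega_2,\omega_3$ in $\nabla_\delta\alpha_4$ vanish exactly when
(\ref{r1})--(\ref{r3}) hold. In $\nabla_\delta\alpha_3+t_5\alpha_4$ the coefficient of
$\omega_4$ is zero, and those of $\omega_2,\omega_3$ vanish exactly when (\ref{last}) holds.
Hence (\ref{gm}) forces $R=\Ra$.

Conversely, for $R=\Ra$ we have just seen that $\nabla_R\alpha_1=\alpha_2$,
$\nabla_R\alpha_4=c\,\omega_4$ and $\nabla_R\alpha_3=-\alpha_4+e\,\omega_1$ for some functions
$c,e$. Differentiating $\langle\alpha_1,\alpha_4\rangle=1$ gives $c=0$, and then
differentiating $\langle\alpha_3,\alpha_4\rangle=0$ gives $e=0$. For $j=1,3,4$ it follows that
$\langle\nabla_R\alpha_2,\alpha_j\rangle=-\langle\alpha_2,\nabla_R\alpha_j\rangle=0$, so
$\nabla_R\alpha_2=Y\alpha_3$ for some $Y$. Comparing the coefficients of $\omega_3$ gives
$Y=\Delta^2/t_5^3$.

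\end{document}
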